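\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\s}{\mathbf{s}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\boxedtext}[1]{\medskip\noindent\fbox{\parbox{0.97\textwidth}{#1}}\medskip}

\title{\bf On the time needed to find approximate pure Nash equilibria in weighted congestion games with polynomial latencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted congestion games with polynomial latencies of degree $d\geq 2$ always have $d$-approximate pure Nash equilibria, but the best polynomial-time algorithm guarantees only a factor of $d^{d+o(d)}$. We study how long it takes to reach the factor that is known to exist.

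We show that a $d$-approximate equilibrium of an $n$-player game can be computed in time $2^{\tilde O(\sqrt n)}$. The same bound holds for $(1+\eps)$-approximate equilibria of unweighted games and of weighted affine games. We then show that the exponent $1/2$ is optimal, both for logarithmic degree and for inverse polynomial $\eps$, unless local search on circuits of size $s$ can be solved in time $2^{s^{1-\Omega(1)}}$. Finally, we show that polynomial time suffices to give the factor $d$ to all but an arbitrarily small constant fraction of the players, while the others keep the factor $d^{d+o(d)}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An equilibrium concept is a convincing prediction only if equilibria exist and can be found. Pure Nash equilibria of congestion games have trouble on both counts. They may fail to exist when players have weights, and they are PLS-complete to compute when players have none.

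Approximate equilibria remove the first difficulty. Caragiannis and Fanelli~\cite{CF} proved that, with polynomial latencies of degree $d$, there is always a state in which no player can lower her cost by a factor larger than $d$. Their proof uses a potential function and gives no useful bound on the time needed to find such a state. They asked whether their potentials can be put to algorithmic use. All polynomial-time algorithms known for these games have guarantees that are exponential in $d$. For the factor $d$ itself we know of no earlier algorithm with a running time subexponential in the number of players.

We give such an algorithm, together with evidence that its running time is essentially the best possible. We first fix the model and state the problems, and then turn to earlier work and to our results.
\bigskip

\noindent{\bf Weighted congestion games.}
The standard example is routing. Every player sends an unsplittable demand along a path of her choice, and every link slows down as the total demand on it grows. In general, paths are replaced by arbitrary sets of resources.

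\boxedtext{
A {\sc weighted congestion game} of degree $d\ge1$ has a set $N$ of $n$ \emph{players} and a set $E$ of $m$ \emph{resources}. Player $i$ has a \emph{weight} $w_i>0$ and a set $S_i\subseteq 2^E$ of \emph{strategies}; we put $q=\max_i|S_i|$. Resource $e$ has a \emph{latency} $\ell_e$, which is a non-zero polynomial of degree at most $d$ with non-negative coefficients. All data are rational. The game is \emph{unweighted} if all weights are $1$.

A \emph{partial state} $\uu$ assigns a strategy $\uu(i)\in S_i$ to each player $i$ in some subset of $N$. It is a \emph{state} if this subset is $N$. We write $\uu_X$ for the restriction of $\uu$ to the players in $X$. The \emph{load} $x_e(\uu)$ is the total weight of the players who use $e$ in $\uu$. The \emph{cost} and the \emph{weighted cost} of a player $i$ present in $\uu$ are
\[
c_i(\uu)=\sum_{e\in\uu(i)}\ell_e(x_e(\uu))\qquad\text{and}\qquad C_i(\uu)=w_i\,c_i(\uu).
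\]
We put $C_X(\uu)=\sum_{i\in X}C_i(\uu)=\sum_e x_e(\uu_X)\ell_e(x_e(\uu))$. The \emph{social cost} of a state $\s$ is $C(\s)=C_N(\s)$.
}

A player who has the empty strategy can be assigned to it and removed, so we assume that all costs are positive. In running times, $\poly$ stands for a fixed polynomial in the size of the input.
\bigskip

\noindent{\bf Equilibria and potential functions.}
Let $[\s_{-i},\sigma]$ be the state reached from $\s$ when player $i$ switches to $\sigma\in S_i$. This move is a \emph{$\rho$-improvement} if $c_i(\s)>\rho\, c_i([\s_{-i},\sigma])$. A player with no such move is \emph{$\rho$-stable} in $\s$. A state in which all players are $\rho$-stable is a \emph{$\rho$-approximate pure Nash equilibrium}.

An \emph{$\alpha$-local potential}, for $\alpha\geq 1$, is a function $\Phi(\uu)=\sum_e\Psi_e(\{i: e\in \uu(i)\})$ on partial states such that $\Psi_e(\emptyset)=0$ and
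\begin{equation}\label{eq:local}
\frac1\alpha\, w_i\ell_e(w(P))\;\le\;\Psi_e(P)-\Psi_e(P\setminus\{i\})\;\le\; w_i\ell_e(w(P))\qquad\text{for all } e\in E,\ i\in P\subseteq N,
\end{equation}
where $w(P)=\sum_{j\in P}w_j$. Up to scaling, this is the range condition of~\cite{CF}. It makes $\Phi$ decrease at every $\alpha$-improvement, so an $\alpha$-approximate equilibrium exists. Rosenthal's potential~\cite{R73}, given by $\Psi_e(P)=\sum_{k=1}^{|P|}\ell_e(k)$, is $1$-local in unweighted games.
\bigskip

\noindent{\bf Problem statements.}
Suppose that a game has an $\alpha$-local potential.

\boxedtext{
\begin{enumerate}[(I)]
\item {\sc Reaching the existence factor.} How much time is needed to find a state in which every player is stable within a factor close to $\alpha$?
\item {\sc Reaching it in polynomial time.} If only polynomial time is allowed, how many players can be given this guarantee, and what can be promised to the others?
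\end{enumerate}
}

\noindent{\bf Related work.}
Approximate equilibria were shown to exist with factors $d!$ \cite{CFGS15}, $d+1$ \cite{HKS,CGGS} and $d$ \cite{CF}; see \cite{GP} for other latency classes. They need not exist with a factor of order $\sqrt d/\log d$ \cite{CGGPW}.

Computing an exact equilibrium of an unweighted game is PLS-complete \cite{FPT}, even with affine latencies \cite{ARV}. With arbitrary increasing latencies this remains so for every approximation factor \cite{SV}. Chien and Sinclair~\cite{CS} reach the factor $1+\eps$ in polynomial time in symmetric unweighted games whose latencies have bounded jumps.

For asymmetric games, polynomial-time algorithms follow the method of Caragiannis, Fanelli, Gravin and Skopalik~\cite{CFGS11}. In unweighted games it gives $d^{O(d)}$, and $2+\eps$ for affine latencies, later improved to $1.61+\eps$ \cite{VS}. In weighted games it gives $(3+\sqrt5)/2+\eps$ for affine latencies and $d^{2d+o(d)}$ in general \cite{CFGS15}. The best bound for weighted games is $d^{d+o(d)}$, obtained by a randomized algorithm in \cite{FGKS} and by a deterministic one in \cite{GNS}.

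For smaller factors, one can try all $q^n$ states, or about $q^{n/2}$ of them with the sampling method of Aldous~\cite{Aldous}. The fast methods of \cite{OPS,AAEMS} measure improvements against the total potential or the social cost. They therefore give no guarantee to players whose cost is a tiny part of the total, and these may be almost all the players.
\bigskip

\noindent{\bf Our contribution.}
For problem (I), Theorem~\ref{thm:main} turns any efficiently computable $\alpha$-local potential into a deterministic algorithm for $(1+\eps)\alpha$-approximate equilibria. Its running time is $2^{O(\sqrt n\log n)}\poly$ when $d$ is constant and $\alpha$, $q$ and $1/\eps$ are polynomial in $n$. It is $2^{\tilde O(\sqrt n)}\poly$ as long as $d$, $\log\alpha$, $\log q$ and $\log(1/\eps)$ are polylogarithmic. The bound does not depend on the range of the weights or of the coefficients, except through the size of the input. We obtain the factor $d$ for weighted games with $d\ge 2$, and $1+\eps$ for unweighted games and for weighted affine games (Corollary~\ref{cor:main}). For unweighted network games, where $q$ is exponential, Theorem~\ref{thm:network} gives $1+\eps$ in time subexponential in the number of links.

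The difficulty is that costs can be spread over exponentially many orders of magnitude. A small change among low-cost players can start a chain of moves that climbs to the high-cost players, after which the low-cost players must start again. We cut such chains at a band of costs that contains at most $\sqrt n$ players. By trying all strategies of these players, we either lower the potential noticeably or certify that the players above the band will never want to move again. Such a band occurs among any $\sqrt n$ consecutive ones, so the cost range that has to be handled at once stays subexponential.

Theorem~\ref{thm:lower} indicates that the square root is inherent. It reduces local search on circuits of size $s$ to approximate equilibria of games with only $O(s^2)$ players. The reduction covers $d$-approximate equilibria for $d=O(\log n)$, and $(1+1/n^{O(1)})$-approximate equilibria for $d=3$. Our algorithm takes time $2^{\tilde O(\sqrt n)}$ in both regimes. We do not prove a matching bound when $d$ and $\eps$ are both constant.

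For problem (II), Theorem~\ref{thm:poly} finds, from any state, a polynomially long sequence of best responses after which all but an $\eps$ fraction of the players are $d$-stable. Every player is $d^{d+o(d)}$-stable, which is the order of the guarantee of \cite{GNS}. The fraction can be measured in any prescribed way. As a result, a lottery over a few states makes each individual player $d$-stable with probability close to $1$ (Corollary~\ref{cor:lottery}).

We borrow several ideas. Fixing players from the highest cost downwards is due to \cite{CFGS11,CFGS15}, as is the use of two tolerances in Section~\ref{sec:poly}. Choosing a light band is in the spirit of the shifting technique \cite{HM,Baker}. Simulating circuits with geometric weights and controlling players is standard in PLS reductions \cite{JPY,SV,CGGPW}.
\bigskip

\noindent{\bf Roadmap.}
Section~\ref{sec:subexp} contains the subexponential algorithms, Section~\ref{sec:lower} the lower bound, and Section~\ref{sec:poly} the polynomial-time algorithm. Open problems are listed in Section~\ref{sec:conclusion}.

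\section{Approximate equilibria in subexponential time}\label{sec:subexp}

The goal of this section is Theorem~\ref{thm:main}. Its key step is Lemma~\ref{lem:freeze}, which shows that a search over a few players certifies stability for the rest of the run. We start with two elementary tools. Throughout, $\Phi$ is an $\alpha$-local potential and $\eps\in(0,1]$.

\begin{lemma}\label{lem:insert}
Let the players of a partial state $\uu$ be partitioned into $X$ and $Z$. Add the players of $X$ to $\uu_Z$ one at a time, in any order. Let $I$ be the sum of their weighted costs, each measured just after the player is added. Then
\[
\frac{C_X(\uu)}{d+1}\le I\le C_X(\uu)\qquad\text{and}\qquad \frac I\alpha\le\Phi(\uu)-\Phi(\uu_Z)\le I .
\]
Also, a move of player $i$ from $\s$ to $\s'$ satisfies $\Phi(\s)-\Phi(\s')\ge C_i(\s)/\alpha-C_i(\s')$.
\end{lemma}

\begin{proof}
Latencies are non-decreasing, so $I\le C_X(\uu)$. Let $z$ and $x$ be the loads of $Z$ and $X$ on a resource $e$. The contribution of $e$ to $I$ is at least $\int_z^{z+x}\ell_e(t)\,dt$. Since $(z+x)^{k+1}-z^{k+1}\ge x(z+x)^k$ for every $k\ge0$, this integral is at least $x\ell_e(z+x)/(d+1)$. The bounds on $\Phi(\uu)-\Phi(\uu_Z)$ follow by summing \eqref{eq:local}. For the last claim, remove $i$ and add her back with her new strategy.
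\end{proof}

In particular, adding players never decreases $\Phi$, and
\begin{equation}\label{eq:sandwich}
\Phi(\uu)-\Phi(\uu_Z)\le C_X(\uu)\le\alpha(d+1)\big(\Phi(\uu)-\Phi(\uu_Z)\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:gain}
\text{a $(1+\eps)\alpha$-improvement of $i$ from $\s$ lowers $\Phi$ by at least } \frac{\eps\, C_i(\s)}{2\alpha}.
\end{equation}

The second tool limits the effect of one group of players on another. Part (a) is a coarse form of the smoothness inequality used in \cite{GNS}.

\begin{lemma}\label{lem:smooth}
Let $\ell$ be a latency, let $v,y,z\ge0$ and let $0<\delta\le 1/(2d)$. Then
\begin{enumerate}[(a)]
\item $v\,\ell(z+y+v)\le(2/\delta)^d\,v\,\ell(z+v)+2\delta\,y\,\ell(z+y)$;
\item $y\,\ell(z+y+v)\le(1+2d\delta)\,y\,\ell(z+y)+(2/\delta)^{d+1}\,v\,\ell(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use $\ell(\lambda x)\le\lambda^d\ell(x)$ for $\lambda\ge1$, and $(1+\delta)^d\le1+2d\delta\le2$.

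For (a), if $y\le v/\delta$ then $z+y+v\le(2/\delta)(z+v)$, and the first term suffices. Otherwise $v<\delta y$ and $z+y+v\le(1+\delta)(z+y)$, and the second term suffices.

For (b), the first term suffices if $v\le\delta(z+y)$. Otherwise $y\le v/\delta$ and $z+y+v\le 2v/\delta$, and the second term suffices.
\end{proof}

The algorithm maintains a state $\s$ and a set $F$ of \emph{frozen} players, who never move again. It groups the other players as follows. Starting from $\s$, repeatedly delete a player outside $F$ whose weighted cost in the remaining partial state is smallest. For $b>0$, let $\Low(b)$ be the longest initial segment of this order in which every player has weighted cost at most $b$ when deleted.

The sets $\Low(b)$ grow with $b$. Let $G=N\setminus\Low(b)$. By the definition, and by Lemma~\ref{lem:insert} applied to the reverse of the deletion order,
\begin{equation}\label{eq:peel}
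C_i(\s_G)>b\ \text{ for all } i\in G\setminus F,\qquad \Phi(\s)-\Phi(\s_G)\le nb,\qquad C_{\Low(b)}(\s)\le(d+1)nb .
\end{equation}
We use the parameters
\[
\delta=\frac{\eps}{16\alpha^2(d+1)(n+1)},\qquad \Lambda=\left\lceil\frac{8\alpha(d+1)n}{\eps}\Big(\frac2\delta\Big)^d\right\rceil,\qquad D=\lceil\sqrt n\,\rceil .
\]

\boxedtext{
{\bf Algorithm 1.} Start with any state $\s$, with $F=\emptyset$ and $B=C(\s)$. Repeat the following until $F=N$.
\begin{enumerate}
\item Choose $b\in\{B/\Lambda,\dots,B/\Lambda^D\}$ so that $K=\Low(b)\setminus\Low(b/\Lambda)$ has at most $n/D$ players. Let $H=N\setminus(F\cup\Low(b))$.
\item Examine all states that differ from $\s$ only in players of $K$ and in at most one player of $H$. If one of them has potential at most $\Phi(\s)-\eps b/(4\alpha)$, replace $\s$ by it.
\item If there is no such state, add $H$ to $F$ and set $B=b$. This ends a \emph{phase}.
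\end{enumerate}
}

The $D$ candidates for $K$ are disjoint, so step 1 can always be carried out.

\begin{lemma}\label{lem:freeze}
Suppose that step 2 finds no state, and let $G=F\cup H$. Then every player of $H$ is $(1+\eps)\alpha$-stable in every state $\s'$ with $\s'_G=\s_G$ and $\Phi(\s')\le\Phi(\s)$.
\end{lemma}

\begin{proof}
Assume that $i\in H$ has a $(1+\eps)\alpha$-improvement from such a state $\s'$ to a state $\s''$. Let $\gamma=C_i(\s')$. By \eqref{eq:peel} and \eqref{eq:gain},
\begin{equation}\label{eq:drop}
\gamma\ge C_i(\s_G)>b\qquad\text{and}\qquad\Phi(\s'')\le\Phi(\s)-\frac{\eps\gamma}{2\alpha}.
\end{equation}
Partition the players into $Z=G\setminus\{i\}$, $Y=K\cup\{i\}$ and $L=\Low(b/\Lambda)$. Let $\s^*$ be the state in which $L$ plays as in $\s$ and everybody else plays as in $\s''$. It differs from $\s$ only on $Y$, so it was examined in step 2. By \eqref{eq:sandwich},
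\[
\Phi(\s^*)\le\Phi(\s''_{Z\cup Y})+C_L(\s^*)\le\Phi(\s'')+C_L(\s^*).
\]
Let $z_e$, $y_e$ and $v_e$ be the loads of $Z$, $Y$ and $L$ in $\s^*$. Lemma~\ref{lem:smooth}(a) gives
\[
C_L(\s^*)\le(2/\delta)^d\sum_e v_e\ell_e(z_e+v_e)+2\delta\sum_e y_e\ell_e(z_e+y_e).
\]
The first sum is at most $C_L(\s)$, which is at most $(d+1)nb/\Lambda$ by \eqref{eq:peel}. The second sum equals $C_Y(\s''_{Z\cup Y})$. Since $\Phi(\s''_{Z\cup Y})\le\Phi(\s'')\le\Phi(\s)$, inequality \eqref{eq:sandwich} bounds it by $\alpha(d+1)(\Phi(\s)-\Phi(\s_Z))$. Furthermore,
\[
\Phi(\s)-\Phi(\s_Z)=\big(\Phi(\s)-\Phi(\s_G)\big)+\big(\Phi(\s_G)-\Phi(\s_Z)\big)\le nb+C_i(\s_G)\le(n+1)\gamma .
\]
The choice of $\Lambda$ and $\delta$ now yields
\[
C_L(\s^*)\le\frac{\eps b}{8\alpha}+\frac{\eps\gamma}{8\alpha}\le\frac{\eps\gamma}{4\alpha}.
\]
With \eqref{eq:drop}, this gives $\Phi(\s^*)\le\Phi(\s)-\eps\gamma/(4\alpha)<\Phi(\s)-\eps b/(4\alpha)$. So step 2 would have found a state, a contradiction.
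\end{proof}

\begin{theorem}\label{thm:main}
Let $\Phi$ be an $\alpha$-local potential that can be evaluated in polynomial time, and let $\eps\in(0,1]$. From any initial state, Algorithm 1 computes a $(1+\eps)\alpha$-approximate pure Nash equilibrium whose potential is at most the initial one. It runs in time
\[
\Big(q\cdot(2\alpha dn/\eps)^{d}\Big)^{O(\sqrt n)}\cdot\poly .
\]
\end{theorem}

\begin{proof}
The potential never increases and frozen players never move. Hence Lemma~\ref{lem:freeze}, applied at the moment a player is frozen, shows that she is $(1+\eps)\alpha$-stable in the final state.

At the start of each phase we have $\Phi(\s)-\Phi(\s_F)\le nB$. This follows from \eqref{eq:sandwich} for the first phase and from \eqref{eq:peel} for the later ones. The difference stays non-negative, and each success of step 2 lowers it by at least $\eps B/(4\alpha\Lambda^D)$. So a phase has at most $4\alpha n\Lambda^D/\eps+1$ iterations. Each iteration examines at most $q^{n/D}(nq+1)$ states.

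Every phase divides $B$ by at least $\Lambda$. Weighted costs are at least $\min_{i,e}w_i\ell_e(w_i)$. Once $B$ is below this number, $\Low(b)$ is empty and the phase ends with $F=N$. So there are polynomially many phases. The time bound follows from $\Lambda=(2\alpha dn/\eps)^{O(d)}$.
\end{proof}

We apply the theorem to the potentials of Caragiannis and Fanelli~\cite{CF}. For a monomial $\ell(x)=ax^k$ and $\gamma\in[1,k+1]$, they take
\[
\Psi(P)=a\Big(\frac{\gamma}{k+1}\,w(P)^{k+1}+\Big(1-\frac{\gamma}{k+1}\Big)\sum_{j\in P}w_j^{k+1}\Big).
\]
With $x=w(P\setminus\{i\})/w_i$, they show that
\begin{equation}\label{eq:CF}
\frac{w_i\ell(w(P))}{\Psi(P)-\Psi(P\setminus\{i\})}=\frac{\sum_{t=0}^k\binom kt x^t}{1+\sum_{t=1}^k\frac{\gamma}{k+1-t}\binom kt x^t}\in\Big[\frac1\gamma,\max\Big\{1,\frac k\gamma\Big\}\Big].
\end{equation}
This also holds, trivially, for $k=0$. For a polynomial latency we add up the functions $\Psi$ of its monomials.

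\begin{corollary}\label{cor:main}
Each of the following can be computed in time $\big(q\,(2dn/\eps)^d\big)^{O(\sqrt n)}\poly$.
\begin{enumerate}[(a)]
\item A $d$-approximate equilibrium of a weighted game of degree $d\ge2$, taking $\eps=1/(2d)$.
\item A $(1+\eps)$-approximate equilibrium of an unweighted game, or of a weighted game with $d=1$.
\item Given a state $\s$ and a rational $\rho\in[d,d+1]$, a $(1+\eps)\rho$-approximate equilibrium of social cost at most $\frac{d+1}{\rho}\,C(\s)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\gamma=1$ for all monomials. The ratio in \eqref{eq:CF} is then at least $1$, and it equals $1$ for $k\le1$. For $k\ge2$, write its denominator as $1+x+T$, where $T$ collects the terms with $t\ge2$. Then $T\ge x^2$, so the denominator is at most $\frac32(1+T)$. The numerator is at most
\[
1+kx+(k-1)T\le k(1+x+T)-(1+T).
\]
So the ratio is at most $k-2/3$. The potential is therefore $(d-2/3)$-local for $d\ge2$ and $1$-local for $d=1$. Since $(1+\frac1{2d})(d-\frac23)<d$, we get (a). We get (b) by using Rosenthal's potential in the unweighted case.

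For (c), take $\gamma=\min\{k+1,\rho\}$, and call the resulting function $\Phi'$. The ratio in \eqref{eq:CF} lies in $[1/\rho,1]$, so $\Phi'/\rho$ is $\rho$-local. As observed in \cite{CF}, we have $\Phi'\le C\le\frac{d+1}{\rho}\Phi'$, because $\gamma/(k+1)\ge\rho/(d+1)$. Run the algorithm from $\s$; it does not increase $\Phi'$.
\end{proof}

In network games $q$ may be exponential. If the game is unweighted, we can look for a band with few resources instead of few players. In the next theorem the latencies need not be polynomials or monotone. A \emph{strategy oracle} returns a cheapest strategy of a given player for given prices in $[0,\infty]$ on the resources. In a network it is a shortest path computation.

\begin{theorem}\label{thm:network}
Consider an unweighted game with a strategy oracle and positive latencies such that $\ell_e(x)\le R\,\ell_e(y)$ for all $e$ and all $x,y\in\{1,\dots,n\}$. A $(1+\eps)$-approximate pure Nash equilibrium can be computed in time $(2nmR/\eps)^{O(\sqrt m)}\poly$.
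\end{theorem}

\begin{proof}
Let $\Phi$ be Rosenthal's potential. A move changes it by exactly the change in the mover's cost, and it increases when a player is added. Put $a_e=\min_{1\le x\le n}\ell_e(x)$, $\Lambda=\lceil4nmR/\eps\rceil$ and $D=\lceil\sqrt m\,\rceil$. We work in phases that start with $\Phi(\s)-\Phi(\s_F)\le\Lambda B$. Initially $F=\emptyset$ and $B=\max_ea_e$.

In a phase, choose $b\in\{B/\Lambda^{2},B/\Lambda^4,\dots,B/\Lambda^{2D}\}$ so that $E_b=\{e:b/\Lambda<a_e\le\Lambda b\}$ has at most $m/D$ elements. Call $e$ \emph{expensive} if $a_e>\Lambda b$. Let $H$ consist of the players outside $F$ who use a resource with $a_e>b$ in $\s$, and let $G=F\cup H$. Then $\Phi(\s)-\Phi(\s_G)\le nmRb\le\Lambda b$.

For $i\in H$, let $\mathcal F_i$ be the set of states that agree with $\s$ on $G\setminus\{i\}$ and in which no player outside $G$ uses an expensive resource. We can minimize $\Phi$ over $\mathcal F_i$ up to an additive error of $\eps b/4$, as follows.

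Let $z_e$ be the load of $G\setminus\{i\}$. For each player $j\notin G\setminus\{i\}$ and each $A\subseteq E_b$, the oracle finds a strategy of $j$ whose part in $E_b$ is contained in $A$ and whose expensive part has least price, if one of finite price exists. An expensive resource has price $\ell_e(z_e+1)$ for $i$ and price $\infty$ for the others. We choose one feasible set $A_j$ per player so as to minimize the price paid by $i$ plus
\[
\sum_{e\in E_b}\sum_{k=1}^{y_e}\ell_e(z_e+k),\qquad\text{where } y_e=|\{j:e\in A_j\}|.
\]
Dynamic programming over the vectors $y$ does this in time $(2n+2)^{m/D}\poly$. The optimal value is at most $\min_{\mathcal F_i}\Phi-\Phi(\s_{G\setminus\{i\}})$. The resulting state exceeds $\Phi(\s_{G\setminus\{i\}})$ by at most this value plus the contribution of the resources with $a_e\le b/\Lambda$. That contribution is at most $nmRb/\Lambda\le\eps b/4$.

If for some $i\in H$ the state found has potential at most $\Phi(\s)-\eps b/4$, we adopt it, recompute $H$ and repeat. This happens at most $4\Lambda^{2D+1}/\eps$ times in a phase. Otherwise we freeze $H$ and set $B=b$. All players are frozen once $b<\min_e a_e$, so the time bound follows.

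It remains to check stability. At the end of a phase, let $\s'$ satisfy $\s'_G=\s_G$ and $\Phi(\s')\le\Phi(\s)$. Then $\Phi(\s')-\Phi(\s_G)\le\Lambda b$, so no player outside $G$ uses an expensive resource in $\s'$. A player $i\in H$ has cost above $b$ in $\s'$. A $(1+\eps)$-improvement by her would thus give a state in $\mathcal F_i$ of potential below $\Phi(\s)-\eps b/2$, and the phase would not have ended.
\end{proof}

The theorem applies to routing with polynomial latencies, where $R=n^d$. It also applies to network design with fair cost sharing \cite{ADKTWR}, where $R=n$.

\section{Optimality of the square root}\label{sec:lower}

In this section we show that an exponent below $1/2$ in Corollary~\ref{cor:main} would speed up local search in general. The generic problem of the class PLS \cite{JPY} can be stated as follows.

\boxedtext{
{\sc LocalOpt}. The input consists of Boolean circuits $f:\{0,1\}^h\to\{0,1\}^h$ and $v:\{0,1\}^h\to\{0,1\}^r$ of fan-in at most two. They have $s$ nodes in total, counting inputs, and $r\le s$. The task is to find $x$ with $v(f(x))\le v(x)$ in the lexicographic order.
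}

\begin{theorem}\label{thm:lower}
There is a constant $c$ with the following property. From an instance of {\sc LocalOpt} one can construct in polynomial time two unweighted games, each with $n=O(s^2)$ players and $q=O(s)$, such that
\begin{enumerate}[(a)]
\item the first has degree $O(\log n)$, and each of its $n$-approximate equilibria encodes a solution;
\item the second has degree $3$, and each of its $(1+n^{-c})$-approximate equilibria encodes a solution.
\end{enumerate}
\end{theorem}

We may assume that $s$ is large. We first describe an abstract system of clauses, and then realize it as a game in two ways.

A \emph{literal} is a condition of the form ``player $i$ plays a strategy in a given set''. A \emph{clause} is a weighted conjunction of at most four literals of distinct players. Let $W_i$ be the total weight of the clauses that mention $i$. Let the \emph{penalty} $p_i$ be the total weight of those among them that are true in the current state. Put $A=30s^2$. A move of $i$ is \emph{clear} if it takes her penalty from $p_i$ to $p_i'$, where
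\[
p_i'\le 2p_i/A\qquad\text{and}\qquad p_i\ge W_i/A^{17}.
\]

A \emph{transcript} assigns a bit to each node of the circuit $v$. It is \emph{valid} if it respects all gates. For a string $u\in\{0,1\}^r$, let $u[j]$ be its prefix of length $\min\{j,r\}$. Put $L=2s$ and $\omega_j=A^{-6j}$.

\medskip\noindent\emph{Layers.}
There are layers $j=1,\dots,L$. Layer $j$ has three \emph{registers} $U_j,V_j,V'_j$. Each register holds a transcript, with one two-strategy player per bit. The layer also has a \emph{controller}, who is either \emph{off} or selects one of the three registers and makes a claim about it. Let $u_j$ be the output string in the register selected in layer $j$. The controller's options, and the weights of the one-literal clauses that charge for them, are as follows.
\begin{center}
\begin{tabular}{lll}
option & assertion & charge\\\hline
ahead at $k$ \ ($k<j$, $k\le r$) & $u_j[k-1]=u_{j-1}[k-1]$; bit $k$ is $1$ in $u_j$, $0$ in $u_{j-1}$ & $\omega_j$\\
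tied with a one \ ($j\le r$) & $u_j[j-1]=u_{j-1}[j-1]$; bit $j$ of $u_j$ is $1$ & $A\omega_j$\\
tied & $u_j[j-1]=u_{j-1}[j-1]$ & $A^2\omega_j$\\
off & none & $A^3\omega_j$
\end{tabular}
\end{center}
For $j=1$ the prefix conditions are empty.

\emph{Error clauses} of weight $A^4\omega_j$ detect that a gate of the selected register is violated, or that the claim fails at some position. Those of the first kind mention the controller and at most three bits. Those of the second kind mention at most the controllers of layers $j$ and $j-1$ and one bit from each of these layers. A clause that reads a bit always includes the condition that the bit's register is selected.

\medskip\noindent\emph{The evaluator.}
Consider the circuit that computes $f(x)$ and then evaluates $v$ on it. Number its nodes $g=1,2,\dots$ in topological order; there are at most $s$ of them. Each node is a two-strategy player. For a gate $g$, every inconsistent assignment to $g$ and its predecessors is a clause of weight $\omega_{r+g}$. For an input node $g$, clauses of weight $\omega_{r+g}$ say that the controller of layer $r$ selects a register whose corresponding input bit differs from $g$.

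\medskip\noindent\emph{Copying.}
Every register has a \emph{source}. The source of $U_j$ is the register selected in layer $j-1$, and for $j=1$ it is a fixed valid transcript. The source of $V_j$ and $V'_j$ is the register selected in layer $j+1$, and for $j=L$ it is the transcript of $v$ held by the evaluator. For each bit of a register in layer $j$, \emph{copy clauses} of weight $\omega_{j+2}$ say that this register is not selected and that the bit differs from the corresponding bit of the source. They mention at most two controllers and two bits.

\medskip
The number of players satisfies $s\le n\le L(3s+1)+s\le9s^2$. Each player is mentioned in $O(s)$ clauses, hence in at most $A$ clauses.

\begin{lemma}\label{lem:clear}
In a state with no clear move, layer $r$ selects a register, and the input part of this register solves the instance.
\end{lemma}

\begin{proof}
We begin with three observations.

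First, consider the controller of layer $j$. Call her charge plus the weight of the true error clauses of layer $j$ her \emph{main penalty}. Every other clause that mentions her has weight at most $A^4\omega_{j+1}$, so these clauses contribute at most $\omega_j/A$ in total. Also, her total weight $W_i$ is at most $A^5\omega_j$. Hence a move that lowers her main penalty by a factor of at least $A$ is clear. In particular no error clause is true, since she could switch off.

Second, consider a bit of an unselected register in layer $j$ whose source exists. Only its own copy clauses can contribute to its penalty. If it differs from the source, then flipping it lowers the penalty from $\omega_{j+2}$ to $0$. This move is clear, because $W_i\le A^5\omega_j=A^{17}\omega_{j+2}$. So every unselected register equals its source, whenever the source exists.

Third, suppose that layer $r$ is not off and that node $g$ of the evaluator is inconsistent with its predecessors or with the bit it reads. Flipping it lowers its penalty from at least $\omega_{r+g}$ to at most $A\omega_{r+g+1}$, and $W_i\le A\omega_{r+g}$. This move is clear. So the evaluator is correct whenever layer $r$ is not off.

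By induction on $j$, no layer is off. Indeed, if layer $j$ were off, then $U_j$ would equal its source, which is valid. The controller could select $U_j$ and claim ``tied''. So each layer $j$ selects a valid transcript $T_j$ and makes a true claim. Let $x$ be the input part of $T_r$. Let $T_{L+1}$ be the transcript of $v$ on $f(x)$, with output $u_{L+1}$. At least one of $V_j,V'_j$ is unselected, so some register of layer $j$ holds $T_{j+1}$, for every $j\le L$.

We claim that $u_j[j-1]=u_{j-1}[j-1]$ for $1\le j\le L$, and that $u_{L+1}[L]\le u_L[L]$. The equality is empty for $j=1$. Assume that it holds for $j$, so that the controller of layer $j$ does not claim to be ahead. Suppose that $u_{j+1}[j]>u_j[j]$. There are two cases.
\begin{itemize}
\item If $u_{j+1}[j-1]>u_j[j-1]$, she can select $T_{j+1}$ and truthfully claim to be ahead.
\item Otherwise $j\le r$, the two prefixes of length $j-1$ agree, and bit $j$ is $1$ in $u_{j+1}$ and $0$ in $u_j$. Her current claim is then ``tied'', and she can select $T_{j+1}$ and claim ``tied with a one''.
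\end{itemize}
Both moves are clear, so $u_{j+1}[j]\le u_j[j]$. If $j<L$, the true claim of layer $j+1$ gives the reverse inequality. This completes the induction.

For $j\ge r$ we have $u[j]=u$. Therefore $v(f(x))=u_{L+1}\le u_L=\dots=u_r=v(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:clear}, it suffices to make every clear move an improvement by the required factor.

For (a), choose $d=O(\log s)$ with $(3/4)^d\le A^{-18}$. Replace a clause of weight $W$ with $k$ literals by a resource of latency $W(x/k)^d$. A strategy contains this resource if it satisfies a literal of the clause. Each user pays $W$ if the clause is true, and at most $(3/4)^dW$ otherwise. Hence $p_i\le c_i\le p_i+W_i/A^{18}$. A clear move takes the cost from at least $p_i$ to at most $3p_i/A$, and $A/3>n$.

For (b), consider a clause of weight $W$ whose literals have indicators $z_1,\dots,z_k$. We claim that there are $O(1)$ resources, of degree at most $k-1$ and with coefficients $O(W)$, used only by the players of the clause, whose Rosenthal potential is $Wz_1\cdots z_k$ plus a constant.

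We use induction on $k$. Take a resource of latency $Wx^{k-1}/(k-1)!$, used as in (a). Its potential is a polynomial of degree $k$ in $z_1+\dots+z_k$ with leading coefficient $W/k!$. Its multilinear expansion is therefore $Wz_1\cdots z_k$ plus monomials of lower degree with coefficients $O(W)$. A non-constant monomial with a negative coefficient is cancelled by a clause on the same literals. One with a positive coefficient is completed to a constant by the clauses on all other sign patterns of its literals. These clauses have fewer than $k$ literals, so the induction hypothesis applies to them.

In the resulting game of degree $3$ we have $c_i=O(W_i)$, and every move changes $c_i$ by exactly the change in $p_i$. A clear move lowers $c_i$ by at least $p_i/2\ge W_i/(2A^{17})$. It is thus a $(1+\Omega(s^{-34}))$-improvement.
\end{proof}

\begin{corollary}\label{cor:lower}
Assume that, for every $\eta>0$, {\sc LocalOpt} cannot be solved in time $2^{O(s^{1-\eta})}$. Then, for every $\eta>0$, no algorithm with running time $2^{O(n^{1/2-\eta})}\poly$ computes $d$-approximate equilibria of games of degree $d=O(\log n)$, or $(1+n^{-c})$-approximate equilibria of unweighted games of degree $3$. This holds even for $q=O(n)$, where both problems can be solved in time $2^{\tilde O(\sqrt n)}\poly$.
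\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:lower} with Corollary~\ref{cor:main}.
\end{proof}

The assumption is a PLS counterpart of the exponential time hypothesis for PPAD of Babichenko, Papadimitriou and Rubinstein~\cite{BPR}. We state it with the weaker exponent of the Satisfiability Hypothesis, which is unaffected by the recent slightly subexponential algorithms for 3-SAT \cite{SH}.

\section{Approximate equilibria for almost all players}\label{sec:poly}

We now turn to problem (II), which Theorem~\ref{thm:poly} answers. We no longer enumerate the strategies of the players in a band. Instead, we give them a large tolerance and count them as exceptions. Lemma~\ref{lem:avalanche} shows that this protects the players above the band, and Lemma~\ref{lem:count} shows that the exceptions are few.

Let $\mu$ be any non-negative weighting of the players. Put $\alpha'=(1+\eps)\alpha$ and
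\[
\theta=4\alpha(d+1)\big(16\max\{\alpha,d\}\big)^d,\qquad\beta=\alpha(1+2\theta),\qquad\kappa=\alpha(d+1)(4+2\theta)n .
\]
In this section, $\Lambda=\lceil(8\beta\kappa/\eps)(32d/\eps)^{d+1}\rceil$ and $D=\lceil4(d+1)/\eps\rceil$.

\boxedtext{
{\bf Algorithm 2.} Start with any state $\s$, with $F=X=\emptyset$ and $B=C(\s)$. Repeat the following phase until $F=N$.
\begin{enumerate}
\item The \emph{tolerance} of a player is $\beta$ if she is in $X$ and her current weighted cost exceeds $B$, and it is $\alpha'$ otherwise. While some player outside $F$ has weighted cost above $B/\Lambda^{2D}$ and is not stable within her tolerance, let her play a best response.
\item For $t=D+1,\dots,2D$, let $K_t$ be the set of players outside $F$ with weighted cost in $(B/\Lambda^t,B/\Lambda^{t-1}]$. Choose $t$ minimizing $\mu(K_t)$. Add to $F$ all players with weighted cost above $B/\Lambda^{t-1}$. Then set $X=K_t$ and replace $B$ by $B/\Lambda^t$.
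\end{enumerate}
}

At the start of every phase, the players of $X$ are $\alpha'$-stable and have weighted cost at most $\Lambda B$. The players outside $F\cup X$ have weighted cost at most $B$. Every move lowers $\Phi$. So, by \eqref{eq:sandwich}, from the start of the phase onwards we have
\begin{equation}\label{eq:budget}
\Phi(\s)-\Phi(\s_F)\le n\Lambda B\qquad\text{and}\qquad C_{N\setminus F}(\s)\le\alpha(d+1)n\Lambda B\le\Lambda^2B,
\end{equation}
where $F$ and $B$ keep their values from that phase. By \eqref{eq:gain}, a phase has at most $2\alpha n\Lambda^{2D+1}/\eps$ moves. As in Theorem~\ref{thm:main}, there are polynomially many phases. Let $\hat\s$ be the final state.

The next lemma adapts the central argument of \cite{CFGS11,CFGS15,GNS}.

\begin{lemma}\label{lem:avalanche}
Consider $\s,F,X,B$ at the start of a phase. Let $Y$ be the set of players of $X$ who move at some later time, and let $Q=Y\cup(N\setminus(F\cup X))$. Then $C_Q(\s)\le\kappa B$ and $C_Q(\hat\s)\le\kappa B$.
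\end{lemma}

\begin{proof}
The players of $Z=N\setminus Q$ never move again. So the total later decrease of $\Phi$ is at most $\Phi(\s)-\Phi(\s_Z)\le C_Q(\s)$.

Every move of a player in $Y$ is a $\beta$-improvement or starts at weighted cost at most $B$. In the current phase this is the rule of step 1. In later phases it follows from \eqref{eq:budget}, because the next threshold is at most $B/\Lambda^2$. Let $g_i$ be the weighted cost of $i\in Y$ just after her last move. Either $g_i\le B$, or that move lowers $\Phi$ by at least $(\beta/\alpha-1)g_i=2\theta g_i$. Hence
\begin{equation}\label{eq:g}
\sum_{i\in Y}g_i\le nB+\frac{C_Q(\s)}{2\theta}.
\end{equation}

Let $z_e$ and $x_e$ be the loads of $Z$ and $Q$ in $\s$, and let $y_e$ be the load of $Y$ in $\hat\s$. Add the players of $Y$ to $\s_Z$ with their final strategies, in the order of their last moves. Player $i$ has weighted cost at most $g_i$ when added. By Lemma~\ref{lem:insert},
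\[
\sum_ey_e\ell_e(z_e+y_e)\le(d+1)\sum_{i\in Y}g_i .
\]
Each $i\in Y$ is $\alpha'$-stable in $\s$, in particular against the deviation $\hat\s(i)$. Using Lemma~\ref{lem:smooth}(a) with $\delta=1/(8\max\{\alpha,d\})$, we get
\[
C_Y(\s)\le2\alpha\sum_ey_e\ell_e(z_e+x_e+y_e)\le\frac\theta2\sum_{i\in Y}g_i+\frac12C_Q(\s).
\]
Since $C_Q(\s)\le C_Y(\s)+nB$, inequality \eqref{eq:g} gives $C_Q(\s)\le(4+2\theta)nB$. Finally, $\Phi(\hat\s)\le\Phi(\s)$, so \eqref{eq:sandwich} gives $C_Q(\hat\s)\le\alpha(d+1)C_Q(\s)\le\kappa B$.
\end{proof}

The cost of a light player can fall by many orders of magnitude when a heavy player moves away. A player may therefore appear in the sets $K_t$ of several phases, and we need to bound how often.

\begin{lemma}\label{lem:count}
Every player belongs to $\bigcup_tK_t$ in at most $4(d+1)$ phases.
\end{lemma}

\begin{proof}
Consider the first such phase for a player $j$, with $\s$, $F$ and $B$ as they are at the end of step 1. Let $h$ be the least weighted cost that $j$ can obtain when only she and the players of $F$ are present. Frozen players stay in place, so her weighted cost is at least $h$ from now on.

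Player $j$ is $\alpha'$-stable and $C_j(\s)>B/\Lambda^{2D}$. Compare her cost with that of a strategy attaining $h$. By Lemma~\ref{lem:smooth}(a) and \eqref{eq:budget},
\[
B/\Lambda^{2D}<2\alpha\big((2/\delta)^dh+2\delta\Lambda^2B\big)\qquad\text{for all } 0<\delta\le1/(2d).
\]
Take $\delta=\Lambda^{-2D-3}$. Since $\Lambda\ge8\alpha$, we obtain
\[
h\ge B\Lambda^{-(2D+4)(d+1)}\ge B\Lambda^{-4D(d+1)}.
\]
To belong to a set $K_t$ in the $k$-th phase after this one, she must have weighted cost at most $B\Lambda^{-(k+1)D}$. Hence $k+1\le4(d+1)$.
\end{proof}

\begin{theorem}\label{thm:poly}
Suppose that the game has an $\alpha$-local potential, and let $\eps\in(0,1]$. From any state, Algorithm 2 makes $\big(n(2\alpha d/\eps)^{d}\big)^{O(d/\eps)}\poly$ best-response moves, each of which is an $\alpha$-improvement. In the final state,
\begin{enumerate}[(a)]
\item every player is $2\beta$-stable, and $2\beta\le d^{d+o(d)}$ if $\alpha\le d+1$;
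\item the players who are not $(1+\eps)^2\alpha$-stable have total $\mu$-weight at most $\eps\mu(N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have already bounded the number of moves. Let $X^*$ be the union of the sets $X$ over all phases. Step 2 and Lemma~\ref{lem:count} give $\mu(X^*)\le4(d+1)\mu(N)/D\le\eps\mu(N)$.

Consider a player $i$. Let $\s$ and $B$ be the state and the new threshold at the end of the phase in which she is frozen. Then $C_i(\s)>\Lambda B$. She is $\rho$-stable in $\s$, where $\rho=\alpha'$ if $i\notin X^*$ and $\rho=\beta$ otherwise. We show that she is $(1+\eps)\rho$-stable in $\hat\s$, which proves both claims.

There is nothing to show if this is the last phase. Otherwise, let $Q$ be the set given by Lemma~\ref{lem:avalanche} for the next phase. The states $\s$ and $\hat\s$ agree outside $Q$, and $i\notin Q$. For $\sigma\in S_i$, let $h(\sigma)$ be her weighted cost on $\sigma$ when $Q$ is absent. Put $\eta=\eps/8$ and apply Lemma~\ref{lem:smooth}(b) with $\delta=\eta/(2d)$. For both $\uu=\s$ and $\uu=\hat\s$,
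\[
h(\sigma)\le C_i([\uu_{-i},\sigma])\le(1+\eta)h(\sigma)+(32d/\eps)^{d+1}\kappa B\le(1+\eta)h(\sigma)+\frac\eta\beta\,C_i(\s).
\]
It follows that $C_i(\hat\s)\le(1+2\eta)C_i(\s)$. It also follows that, for every $\sigma$,
\[
C_i(\s)\le\rho\,C_i([\s_{-i},\sigma])\le\rho(1+\eta)\,C_i([\hat\s_{-i},\sigma])+\eta\,C_i(\s).
\]
The claim holds because $(1+2\eta)(1+\eta)/(1-\eta)\le1+\eps$.
\end{proof}

The algorithm only needs costs and best responses, so it applies to weighted network games. With $\alpha=1$, it makes almost all players of an unweighted or affine game almost exactly stable. By Theorem~\ref{thm:lower}(b), the dependence on $1/\eps$ cannot be made polynomial unless all of PLS is solvable in polynomial time.

\begin{corollary}\label{cor:lottery}
Fix $d\ge2$ and $\eps>0$. For weighted games of degree $d$, the following can be computed in polynomial time.
\begin{enumerate}[(a)]
\item A $d^{d+o(d)}$-approximate equilibrium in which at least $(1-\eps)n$ players are $d$-stable.
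\item A list of $O(\log n)$ states, each a $d^{d+o(d)}$-approximate equilibrium, such that every player is $d$-stable in at least a $1-3\eps$ fraction of them.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $\eps\le1/(5d)$. The potential used in Corollary~\ref{cor:main}(a) has $\alpha=d-2/3$, so $(1+\eps)^2\alpha\le d$. Part (a) is Theorem~\ref{thm:poly} with $\mu\equiv1$.

For (b), start from $\mu\equiv1$ and run the algorithm $T=\lceil\log_2(2n)/\eps\rceil$ times. After each run, double $\mu(i)$ for every player $i$ who is not $d$-stable. Each run multiplies $\mu(N)$ by at most $1+\eps$. A player who fails $k$ times thus satisfies $2^k\le n(1+\eps)^T$, which gives $k\le3\eps T$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Our algorithms use the potential only through condition \eqref{eq:local}, so any better potential of this kind improves their guarantees at once. Several questions remain.

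First, our lower bound needs either logarithmic degree or inverse polynomial precision. Is the exponent $1/2$ still optimal when both are constant? Second, Theorem~\ref{thm:network} is restricted to unweighted players. Can $d$-approximate equilibria of weighted network games be found in time $2^{\tilde O(\sqrt m)}\poly$? Third, Theorem~\ref{thm:poly} takes time $n^{O(1/\eps)}$ for fixed $d$. A bound of the form $g(\eps)\cdot\poly$ would allow a vanishing fraction of exceptions in polynomial time. Finally, we have not improved the factor $d^{d+o(d)}$ that polynomial time guarantees to every player.

\begin{thebibliography}{99}\small
\bibitem{ARV} H.~Ackermann, H.~R\"oglin, and B.~V\"ocking. On the impact of combinatorial structure on congestion games. \emph{Journal of the ACM}, 55(6), 2008.
\bibitem{Aldous} D.~Aldous. Minimization algorithms and random walk on the $d$-cube. \emph{Annals of Probability}, 11(2), 1983.
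\bibitem{ADKTWR} E.~Anshelevich, A.~Dasgupta, J.~Kleinberg, \'E.~Tardos, T.~Wexler, and T.~Roughgarden. The price of stability for network design with fair cost allocation. \emph{SIAM Journal on Computing}, 38(4), 2008.
\bibitem{AAEMS} B.~Awerbuch, Y.~Azar, A.~Epstein, V.~Mirrokni, and A.~Skopalik. Fast convergence to nearly optimal solutions in potential games. In \emph{EC}, 2008.
\bibitem{BPR} Y.~Babichenko, C.~Papadimitriou, and A.~Rubinstein. Can almost everybody be almost happy? In \emph{ITCS}, 2016.
\bibitem{Baker} B.~Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{Journal of the ACM}, 41(1), 1994.
\bibitem{CF} I.~Caragiannis and A.~Fanelli. On approximate pure Nash equilibria in weighted congestion games with polynomial latencies. In \emph{ICALP}, 2019. arXiv:1902.07173.
\bibitem{CFGS11} I.~Caragiannis, A.~Fanelli, N.~Gravin, and A.~Skopalik. Efficient computation of approximate pure Nash equilibria in congestion games. In \emph{FOCS}, 2011.
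\bibitem{CFGS15} I.~Caragiannis, A.~Fanelli, N.~Gravin, and A.~Skopalik. Approximate pure Nash equilibria in weighted congestion games: existence, efficient computation, and structure. \emph{ACM Transactions on Economics and Computation}, 3(1), 2015.
\bibitem{CS} S.~Chien and A.~Sinclair. Convergence to approximate Nash equilibria in congestion games. \emph{Games and Economic Behavior}, 71(2), 2011.
\bibitem{CGGPW} G.~Christodoulou, M.~Gairing, Y.~Giannakopoulos, D.~Po\c{c}as, and C.~Waldmann. Existence and complexity of approximate equilibria in weighted congestion games. In \emph{ICALP}, 2020. arXiv:2002.07466.
\bibitem{CGGS} G.~Christodoulou, M.~Gairing, Y.~Giannakopoulos, and P.~Spirakis. The price of stability of weighted congestion games. \emph{SIAM Journal on Computing}, 48(5), 2019.
\bibitem{FPT} A.~Fabrikant, C.~Papadimitriou, and K.~Talwar. The complexity of pure Nash equilibria. In \emph{STOC}, 2004.
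\bibitem{FGKS} M.~Feldotto, M.~Gairing, G.~Kotsialou, and A.~Skopalik. Computing approximate pure Nash equilibria in Shapley value weighted congestion games. In \emph{WINE}, 2017.
\bibitem{GNS} Y.~Giannakopoulos, G.~Noarov, and A.~Schulz. Computing approximate equilibria in weighted congestion games via best-responses. arXiv:1810.12806.
\bibitem{GP} Y.~Giannakopoulos and D.~Po\c{c}as. A unifying approximate potential for weighted congestion games. arXiv:2005.10101.
\bibitem{HKS} C.~Hansknecht, M.~Klimm, and A.~Skopalik. Approximate pure Nash equilibria in weighted congestion games. In \emph{APPROX/RANDOM}, 2014.
\bibitem{HM} D.~Hochbaum and W.~Maass. Approximation schemes for covering and packing problems in image processing and VLSI. \emph{Journal of the ACM}, 32(1), 1985.
\bibitem{JPY} D.~Johnson, C.~Papadimitriou, and M.~Yannakakis. How easy is local search? \emph{Journal of Computer and System Sciences}, 37(1), 1988.
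\bibitem{SH} MIT Hardness Group, J.~Brunner, E.~Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650.
\bibitem{OPS} J.~Orlin, A.~Punnen, and A.~Schulz. Approximate local search in combinatorial optimization. \emph{SIAM Journal on Computing}, 33(5), 2004.
\bibitem{R73} R.~Rosenthal. A class of games possessing pure-strategy Nash equilibria. \emph{International Journal of Game Theory}, 2, 1973.
\bibitem{VS} A.~Skopalik and V.~Ravindran Vijayalakshmi. Improving approximate pure Nash equilibria in congestion games. arXiv:2007.15520.
\bibitem{SV} A.~Skopalik and B.~V\"ocking. Inapproximability of pure Nash equilibria. In \emph{STOC}, 2008.
\end{thebibliography}

\end{document}
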